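\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of existence of steady noncharacteristic solutions
of the full compressible Navier--Stokes equations on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Keywords}: Steady solutions, polytropic gas, inflow-outflow problem, Brouwer fixed point.
\end{center}

\begin{abstract}
We give a short proof of the theorem of Barker, Melinand, and Zumbrun that the 1D Navier--Stokes equations for a heat-conducting polytropic gas have a steady solution on a bounded interval for all positive inflow-outflow data. It uses only the Cauchy--Lipschitz theorem and Brouwer's fixed point theorem in a disk. As a by-product, we obtain uniqueness when the Prandtl number is at most $3/4$.
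\end{abstract}

\section{Introduction}\label{s:intro}

In this paper we return to the steady ``shock tube'' problem for a viscous, heat-conducting polytropic gas. Density, velocity, and internal energy are given where the gas enters the tube, and velocity and internal energy where it leaves. Barker, Melinand, and Zumbrun proved that a steady flow exists for all such data, whatever their size \cite[Theorem 4.7]{BMZ}. They also asked whether their detailed analysis could be replaced by a more direct argument. We give one here.

\subsection{Description of main results}\label{s:results}

Our main result is a new proof of this existence theorem (Theorem \ref{main}), for all positive values of the data and of the physical constants. It rests on a choice of coordinates. We replace the internal energy $e$ by
\[
y=\frac{u^2}{2}+\frac{\nu}{\alpha}\,e,
\]
where $u$ is velocity and $\nu/\alpha$ is the ratio of heat conduction to viscosity. In the $(u,y)$ plane the region $e>0$ is convex, and the profile ODE is a linear system with radial orbits, plus a term proportional to $e$.

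Once that term is cut off, the boundary value problem is solved at once by Brouwer's theorem (Proposition \ref{solve}). Three observations show that the solution never meets the cutoff (Lemma \ref{bounds}). First, an orbit that leaves the region $e>0$ continues along a straight line, and so cannot return. Second, $y$ is monotone up to a bounded integrating factor, and so is controlled from above and below by its boundary values. Third, these bounds on $y$ keep $u$ away from zero.

In Section \ref{s:unique}, which is not needed for existence, we use the same coordinates to prove uniqueness when $\nu\geq(1+\Gamma)\alpha$, where $1+\Gamma$ is the adiabatic index. This includes the polytropic gases for which uniqueness was observed numerically in \cite{BMZ}.

\subsection{Discussion and open problems}\label{s:discussion}

The isentropic problem reduces to a scalar ODE and was solved in \cite{MZ1}. For the full system, the only earlier large-data proof that we know is that of \cite{BMZ}. It computes the Brouwer degree of a shooting map, defined on the set of parameters for which $u$ and $e$ stay positive. For this one must describe the boundary of that set, including orbits on which $u$ and $e$ vanish together, extend the map continuously to that boundary, and prove properness. The degree is then evaluated at constant data by an entropy identity and a Jacobian computation. This strategy is carried over to general systems with convex entropy in \cite{MZ2}, with properness as a hypothesis. None of these steps occurs below. Our shooting map is defined on the whole plane, and we need to estimate only solutions that already satisfy both boundary conditions.

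Several ingredients have precedents. The quantity $y$ and its differential equation appear in the properness argument of \cite[Proposition 4.1]{BMZ}, and the pressure serves as a barrier against $u=0$ in \cite[Lemma 3.2]{BMZ}. When $\nu=(1+\Gamma)\alpha$, $y$ is the total enthalpy and its equation decouples, a classical fact used by Becker \cite{Be} and by Morduchow and Libby \cite{ML}. Solving a truncated problem and then removing the truncation is a standard device for two-point problems \cite{DH}, and Section \ref{s:unique} uses the usual positivity property of cooperative systems \cite{Sm}. What we add is the use of $(u,y)$ as coordinates, with a cutoff that makes the orbits straight outside the physical region.

An analytic proof of uniqueness for polytropic gases is posed as an open problem in \cite{MZ2}. We make no claim about it when $\nu<(1+\Gamma)\alpha$. Nor do we address large-amplitude stability, or existence for general equations of state.

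\section{Preliminaries}\label{s:prelims}

\subsection{Equations of motion}

A steady flow of a polytropic gas, with density $\rho$, velocity $u$, internal energy $e$, and pressure $\Gamma\rho e$, satisfies on $0\leq x\leq 1$
\begin{equation}\label{ns}
\begin{aligned}
(\rho u)_x&=0,\\
(\rho u^2+\Gamma\rho e)_x&=\alpha u_{xx},\\
\big(\rho u\,(e+\tfrac12u^2)+\Gamma\rho e u\big)_x&=\nu e_{xx}+(\alpha uu_x)_x .
\end{aligned}
\end{equation}
The constants $\Gamma,\alpha,\nu$ are positive; $\alpha$ is the viscosity and $\nu$ is the heat conductivity divided by the specific heat at constant volume. The boundary conditions are
\begin{equation}\label{bc}
(\rho,u,e)(0)=(\rho_0,u_0,e_0),\qquad (u,e)(1)=(u_1,e_1),
\end{equation}
with all five values positive. By a \emph{steady solution} we mean a classical solution of \eqref{ns}--\eqref{bc} with $\rho,u,e>0$ on $[0,1]$.

\subsection{Profile equations}

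The first equation of \eqref{ns} says that $\rho=m/u$, where $m=\rho_0u_0$. Set
\[
\beta=\frac{\nu}{\alpha},\qquad \sigma=1+\Gamma-\beta,\qquad y=\frac{u^2}{2}+\beta e .
\]
The other two equations then read
\[
\alpha u_{xx}=m\,(u+\Gamma e/u)_x,\qquad \alpha y_{xx}=m\,(y+\sigma e)_x .
\]
We pass to the variable $s=mx/\alpha\in[0,L]$, where $L=m/\alpha$, write $'=d/ds$, and take $U=(u,y)$ as the unknown. From now on $e$ stands for
\[
e=\cE(U):=\frac1\beta\Big(y-\frac{u^2}{2}\Big).
\]
Note that $\cE$ is a \emph{concave} function on $\R^2$. One integration gives
\begin{equation}\label{prof}
u'=c_1+u+\Gamma\,\frac{e}{u},\qquad y'=c_2+y+\sigma e,
\end{equation}
with an unknown constant $c=(c_1,c_2)\in\R^2$. The boundary conditions become
\begin{equation}\label{ends}
U(0)=U_0,\quad U(L)=U_1,\qquad U_j=(u_j,y_j):=\big(u_j,\tfrac12u_j^2+\beta e_j\big).
\end{equation}
Conversely, a $C^1$ solution of \eqref{prof}--\eqref{ends} with $u,e>0$ is smooth, and with $\rho=m/u$ it gives a steady solution.

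\section{The truncated problem}\label{s:truncated}

For $\eps>0$, define on all of $\R^2$
\[
\bar u=\max\{u,\eps\},\qquad
\bar e=\min\big\{\max\{\cE(U),0\},\,1/\eps\big\},\qquad
G(U)=\Big(\Gamma\,\frac{\bar e}{\bar u},\ \sigma\bar e\Big).
\]
The map $G$ is bounded and locally Lipschitz, and it vanishes where $\cE\leq0$. The system
\begin{equation}\label{trunc}
U'=c+U+G(U)
\end{equation}
coincides with \eqref{prof} where $u\geq\eps$ and $0\leq e\leq 1/\eps$.

\begin{proposition}\label{solve}
For each $\eps>0$ there is $c\in\R^2$ for which \eqref{trunc} has a solution satisfying \eqref{ends}.
\end{proposition}

\begin{proof}
As $G$ is bounded and locally Lipschitz, the solution $U_c$ of \eqref{trunc} with $U_c(0)=U_0$ exists on $[0,L]$ and depends continuously on $c$. By variation of constants,
\[
U_c(L)=(\exp(L)-1)\,c+r(c),
\]
where
\[
r(c)=\exp(L)\,U_0+\int_0^L\exp(L-s)\,G(U_c(s))\,ds
\]
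is continuous and bounded on $\R^2$. Hence $c\mapsto (U_1-r(c))/(\exp(L)-1)$ maps a sufficiently large closed disk continuously into itself. By Brouwer's theorem it has a fixed point $c$, and for this $c$ we have $U_c(L)=U_1$.
\end{proof}

\section{Existence}\label{s:existence}

It remains to see that the truncation has no effect on the solution just found.

\begin{lemma}\label{bounds}
Let $\eps>0$ be sufficiently small, depending only on $\Gamma,\alpha,\nu$ and the data. Then, for any $c$, every solution of \eqref{trunc} satisfying \eqref{ends} obeys on $[0,L]$
\[
{\rm(i)}\ \ e>0,\qquad {\rm(ii)}\ \ e\leq 1/\eps,\qquad {\rm(iii)}\ \ u>\eps .
\]
\end{lemma}

\begin{proof}
(i) Suppose not, and let $s_*\in(0,L)$ be the first zero of $e$, so that $e'(s_*)\leq0$. Since $G(U(s_*))=0$, we have $U'(s_*)=c+U(s_*)$. Therefore
\[
V(s)=U(s_*)+\big(\exp(s-s_*)-1\big)\,U'(s_*)
\]
solves $V'=c+V$. By concavity of $\cE$,
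\[
\cE(V(s))\leq e(s_*)+\big(\exp(s-s_*)-1\big)\,e'(s_*)\leq 0\qquad\text{for } s\geq s_* .
\]
Thus $G(V)=0$ on $[s_*,L]$, and $V$ solves \eqref{trunc} there. By uniqueness for the Cauchy problem, $U=V$ on $[s_*,L]$. This gives $e_1\leq0$, a contradiction.

\smallskip
(ii) By (i), $0<\bar e\leq e\leq y/\beta$. So the second component of \eqref{trunc} can be written as
\[
y'=c_2+ky,\qquad k:=1+\sigma\,\frac{\bar e}{y},\qquad |k|\leq K:=1+\frac{|\sigma|}{\beta}.
\]
The function $y(s)\exp(-\int_0^sk)$ is monotone, because its derivative has the sign of $c_2$. Hence $y(s)$ lies between $y_0\exp(\int_0^sk)$ and $y_1\exp(-\int_s^Lk)$, and
\begin{equation}\label{ybounds}
y_-:=\exp(-KL)\min\{y_0,y_1\}\ \leq\ y\ \leq\ y_+:=\exp(KL)\max\{y_0,y_1\}.
\end{equation}
The positive constants $y_\pm$ depend on neither $\eps$ nor $c$. For $\eps\leq\beta/y_+$ we obtain $e\leq y_+/\beta\leq1/\eps$, and so $\bar e=e$.

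\smallskip
(iii) Take also $\eps<\min\{u_0,u_1\}$, and suppose that $u\leq\eps$ somewhere. Let $s_1$ be the first point at which $u=\eps$, and $s_2\in(s_1,L]$ the first later point at which $u=u_1$. Then $u'(s_1)\leq0\leq u'(s_2)$. At both points $\bar u=u$, so the first component of \eqref{trunc} gives
\[
\eps+\Gamma\,\frac{e(s_1)}{\eps}\ \leq\ -c_1\ \leq\ u_1+\Gamma\,\frac{e(s_2)}{u_1}.
\]
By \eqref{ybounds}, $\beta e(s_1)\geq y_--\eps^2/2$ and $\beta e(s_2)\leq y_+$. Consequently
\[
\frac{\Gamma}{\beta\eps}\Big(y_--\frac{\eps^2}{2}\Big)\ \leq\ u_1+\frac{\Gamma y_+}{\beta u_1},
\]
which is false for all sufficiently small $\eps$.
\end{proof}

\begin{theorem}[Barker--Melinand--Zumbrun]\label{main}
Let $\Gamma,\alpha,\nu>0$. For all $\rho_0,u_0,e_0,u_1,e_1>0$, problem \eqref{ns}--\eqref{bc} has a smooth solution with $\rho,u,e>0$ on $[0,1]$.
\end{theorem}

\begin{proof}
Fix $\eps$ as in Lemma \ref{bounds}, and let $U$ be a solution given by Proposition \ref{solve}. By the lemma, $\bar u=u>0$ and $\bar e=e>0$ on $[0,L]$. Hence $U$ solves \eqref{prof}--\eqref{ends}, and $(\rho,u,e)=(m/u,\,u,\,\cE(U))$ is the required solution.
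\end{proof}

\section{Uniqueness}\label{s:unique}

When $\sigma\leq0$, system \eqref{prof} is cooperative in $(u,y)$, and this leads to uniqueness.

\begin{proposition}\label{unique}
If $\nu\geq(1+\Gamma)\alpha$, then \eqref{ns}--\eqref{bc} has exactly one steady solution for each choice of positive data.
\end{proposition}

\begin{proof}
Write \eqref{prof} as $U'=c+F(U)$ on the half-plane $u>0$. There,
\[
\partial_yF_1=\frac{\Gamma}{\beta u}>0,\qquad \partial_uF_2=-\frac{\sigma u}{\beta}\geq0 .
\]
Let $W=(v,z)$ be the difference of two solutions of \eqref{prof}--\eqref{ends}, and $d=(d_1,d_2)$ the difference of their constants $c$. Averaging $dF$ over the segment between the two solutions, we get
\[
W'=d+M(s)W,\qquad W(0)=W(L)=0,
\]
with $M$ continuous and $M_{12},M_{21}\geq0$. If $d=0$, then $W\equiv0$. Otherwise, after exchanging the solutions if necessary, one of two cases occurs.

\smallskip
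Case (i) ($d_1,d_2\geq0$ and $d\neq0$). Choose $\lambda\geq0$ so that $M+\lambda I$ has nonnegative entries on $[0,L]$. Then $Z=\exp(\lambda s)W$ solves
\[
Z'=\exp(\lambda s)\,d+(M+\lambda I)Z,\qquad Z(0)=0.
\]
Picard iteration shows that $Z\geq0$ componentwise. Hence $Z'\geq d$ and $Z(L)\geq Ld$, which contradicts $Z(L)=0$.

\smallskip
Case (ii) ($d_1>0>d_2$). As $W(L)=0$ and $W'(L)=d$, we have $v<0<z$ just to the left of $L$. Let $(s_*,L)\subset(0,L)$ be the largest interval of this form on which $v<0<z$. At $s_*$ we have $v\leq0\leq z$, and at least one of $v,z$ vanishes. If $v(s_*)=0$, then $v'(s_*)\geq d_1>0$. If $z(s_*)=0$, then $z'(s_*)\leq d_2<0$. Each alternative contradicts $v<0<z$ on $(s_*,L)$.

\smallskip
Thus there is at most one steady solution, and Theorem \ref{main} provides one.
\end{proof}

Under Stokes' hypothesis the Prandtl number is $3(1+\Gamma)\alpha/(4\nu)$, so the assumption of Proposition \ref{unique} is that it be at most $3/4$. The computations of \cite[Section 7]{BMZ} use the simple-gas relation $\nu/\alpha=(27\Gamma+12)/16$, under which the assumption reads $\Gamma\geq4/11$.

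\medskip
\noindent{\bf Conclusion}: {\it Steady solutions are unique for simple gases with $\Gamma\geq 4/11$, in particular for the values $\Gamma=2/5$, $2/3$, and $1$ tested in \cite{BMZ}.}

\end{document}
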